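\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ul}{\underline{U}}
\newcommand{\Uu}{\overline{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
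\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exit times with white or nearly white noise]
{Exit times for 2D stochastic Navier--Stokes equations with white or nearly white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exit problem for the two-dimensional Navier--Stokes equations, with no-slip or periodic boundary conditions, driven by a small additive noise whose covariance tends to the identity. Brze\'zniak, Cerrai and Freidlin expressed the mean exit time through a quasi-potential $U$, in the iterated limit in which the intensity of the noise vanishes first. For covariances commuting with the Stokes operator, we find the exit rate at every relative speed of the two limits, space-time white noise included. In negative Sobolev spaces, and for the renormalized energy, the rate is the minimum of $U$ on the boundary. In $L^2$ it depends on the limit $\theta$ of the mean energy of the linear equation: a ball of radius $r$ behaves like a ball of radius $\sqrt{r^2-\theta}$, and its mean exit time tends to zero when $\theta>r^2$.

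For covariances which do not commute with the Stokes operator, we prove the joint limit under a logarithmic condition, and we show by an example that this condition is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO$ be a smooth bounded domain of the plane, or else the torus $\R^2/(2\pi\mathbb Z)^2$. We study a viscous incompressible fluid in $\cO$ subject to a weak random force $\sqrt\eps\,\eta$,
\[
\partial_tu=\Delta u-(u\cdot\nabla)u-\nabla p+\sqrt\eps\,\eta,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .
\]
The velocity vanishes on $\partial\cO$ in the first case and has zero mean in the second. Write $H$ for the space of square integrable divergence free fields, $|\cdot|$ for its norm, $A$ for the Stokes operator, $\lambda_1$ for its first eigenvalue and $B$ for the projected convection term, and put $V_s=D(A^{s/2})$. The problem takes the form
\begin{equation}\label{sns}
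du+\big(Au+B(u,u)\big)\,dt=\sqrt\eps\,Q\,dW,\qquad u(0)=u_0\in H,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$ and $Q$ is a bounded operator.

Space-time white noise corresponds to $Q=I$, and then the solution does not take values in $H$. For this reason Brze\'zniak, Cerrai and Freidlin \cite{BCF} worked with smoothing operators $Q_\delta$ converging to the identity, the model case being
\begin{equation}\label{model}
Q_\delta=(I+\delta A^{\beta/2})^{-1},\qquad\beta>0 .
\end{equation}
They proved that the quasi-potentials of the regularized problems converge to
\begin{equation}\label{U}
U(\phi)=\inf\Big\{\frac12\int_0^T|y'+Ay+B(y,y)|^2\,dt:\ T>0,\ y(0)=0,\ y(T)=\phi\Big\}.
\end{equation}
They deduced that the exit time $\tau$ from a suitable bounded domain $D\subset H$ satisfies
\begin{equation}\label{iterated}
\lim_{\delta\to0}\,\lim_{\eps\to0}\,\eps\log\E\tau=\inf_{\partial D}U .
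\end{equation}
This formula does not say how small $\eps$ must be in relation to $\delta$. Nor does it apply to the equation with white noise, for which $U$ was designed.

\medskip

Here we answer both questions. We let $Q=Q_\eps$ be a contraction which converges strongly to $I$ as $\eps\to0$. Suppose first that $Q_\eps Q_\eps^*$ commutes with $A$. Nothing else is required, so in \eqref{model} the parameter $\delta=\delta(\eps)$ may vanish at any speed, or be identically zero. The outcome is governed by the stationary mean energy of the linear equation,
\begin{equation}\label{theta}
\theta_\eps=\frac\eps2\Tr(Q_\eps^*A^{-1}Q_\eps)\in[0,\infty].
\end{equation}
For \eqref{model}, the Weyl law for the Stokes operator \cite{Met} gives $\theta_\eps\sim\frac{|\cO|}{4\pi\beta}\,\eps\log\frac1\delta$.

Let $D$ be a bounded domain of $V_{-s}$, $0<s<1/2$, which contains the origin and the unperturbed orbit, and which has a mild regularity property like the one used in \cite{BCF}. We prove that, whatever the size of $\theta_\eps$,
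\begin{equation}\label{joint}
\lim_{\eps\to0}\eps\log\E\tau=\min_{\partial D}U .
\end{equation}
In particular, \eqref{joint} holds for space-time white noise, with either boundary condition. It also holds, with no restriction on $\theta_\eps$, for the exit from a sublevel set of the renormalized energy. For domains of $H$ it holds when $\theta_\eps\to0$.

If $\theta_\eps\to\theta>0$, then \eqref{joint} is false in $H$ in general, and we find the formula which replaces it. For a convex domain $D$ with Minkowski functional $p_D$, one has to substitute for $D$ the set
\[
D_*=\Big\{\phi\in H:\ \lim_{\eps\to0}\int p_D(\phi+\xi)\,\mu_\eps(d\xi)<1\Big\},
\]
where $\mu_\eps$ is the invariant measure of the linear equation. For the ball of radius $r$, with $\Lambda(\ell)=\min\{U(\phi):|\phi|^2=\ell\}$, the result is
\begin{equation}\label{phase}
\begin{aligned}
\eps\log\E\tau&\to\Lambda(r^2-\theta)&&\text{if }|u_0|^2+\theta<r^2,\\
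\E\tau&\to0&&\text{if }|u_0|^2+\theta>r^2 .
\end{aligned}
\end{equation}
Consequently \eqref{joint} holds for a ball of $H$ \emph{if and only if} $\theta_\eps\to0$. On the torus, and also in a disc with no-slip boundary conditions, $\Lambda(\ell)=\lambda_1\ell$, so that \eqref{phase} is explicit.

The operators in \cite{BCF} need not commute with $A$. Without commutation we prove the same results under the condition $\eps\log\|A^{\beta/2}Q_\eps\|\to0$, and this contains \eqref{iterated}. The condition cannot be weakened to the boundedness of $\eps\log\|A^{\beta/2}Q_\eps\|$: in Section \ref{sec-per} we give an example in which the small scales exert a mean force of order one. All the positive results follow from Theorem \ref{main}, which also gives the exit time in probability, for domains that may be unbounded, and the exit place.

\medskip

Three points in the proof deserve mention. First, in the presence of a wall the Stokes eigenfunctions $e_k$ need not be steady Euler flows, and the mean of the nonlinear term contains the series $\sum_k\lambda_k^{-1}B(e_k,e_k)$. We show that this series converges, so that no counterterm is needed. Second, the bounds which hold before the exit are too weak to restart the equation. We show that, combined with the dissipation, they bring the regular part of the solution into a fixed ball of $H$ in unit time, however large it was. Third, a Lipschitz function of the Ornstein--Uhlenbeck process stays close to its mean uniformly in time, with a bound independent of $Q$. This is the origin of $D_*$.

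\medskip

The closest work after \cite{BCF} concerns the torus. Cerrai and Debussche \cite{CD} proved large deviation principles on bounded time intervals in the joint limit. Their result holds in negative Besov spaces with no relation between $\eps$ and $\delta$, and in $H$ when $\eps$ is small compared with a power of $\delta$. Cerrai and Paskal \cite{CP} obtained a uniform principle in $H$ when $\eps\log(1/\delta)\to0$, which makes \eqref{joint} the expected answer on the torus in that regime. They also treated the invariant measures under a power law condition, since relaxed by Bai, Feng and Zhao \cite{BFZ}. The fact that long controlled paths end near a level set of $U$ is central in this stationary theory (see also \cite{BC}), and we use it too. These papers do not study exit times. General methods for the exit problem in Banach spaces, for a fixed covariance and function valued solutions, are given in \cite{Sal,SS}, and go back to \cite{FW}. Transition times under white noise in dimension two were studied in \cite{BDW} for the Allen--Cahn equation, which is reversible.

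We also borrow several tools. The solution is defined by the decomposition of Da Prato and Debussche \cite{DD}. The further splitting into a small rough part and a part of finite energy is a simple version of the one used on the torus by Hairer and Rosati \cite{HR}. Large deviations for singular equations through the enhanced noise are due to Hairer and Weber \cite{HW}, who found that the scale $\eps\log(1/\delta)\sim1$ changes the action of the Allen--Cahn equation. In our case the action is unchanged at this scale, and it is the domain that changes. The use of Borell's inequality together with translations of the enhanced noise comes from \cite{Led,FO}.

Our asymptotics are logarithmic, and we do not compute prefactors or treat the case of equality in \eqref{phase}. We do not prove global existence for white noise. What we need, and prove, is that the solution cannot explode before it leaves a bounded domain.

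\section{Notation and preliminaries}

We denote by $\{e_k\}$ an orthonormal basis of $H$ with $Ae_k=\lambda_ke_k$, and we set $\|u\|_\rho=|A^{\rho/2}u|$ for $\rho\in\R$, and $V=V_1$. Throughout the paper
\[
0<s<\tfrac12,\qquad \kappa=\min(s,\tfrac18)
\]
are fixed. Constants $c$ depend only on $\cO$, $s$ and $\beta$, unless we indicate otherwise. The standard facts on the Stokes operator that we use, such as $V_2\subset H^2(\cO)$ and $V_4\subset H^4(\cO)$, can be found in \cite{Tem}.

In the no-slip case we place $\overline\cO$ in a large flat torus $\T$ and extend fields by zero. In the periodic case $\T=\cO$. Then
\begin{equation}\label{ext}
\|u\|_{H^\rho(\T)}\le c_\rho\|u\|_\rho,\qquad 0\le\rho<\tfrac32 .
\end{equation}
For $\rho\le1$ this follows by interpolation. For $1<\rho<3/2$, apply to $\nabla u$ the continuity of the extension by zero on $H^{\rho-1}(\cO)$ \cite[Chapter 1, Theorem 11.4]{LM}.

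Agmon's inequality gives $\|u\|_{L^\infty}^2\le c|u||Au|\le c\lambda|u|^2$ on the span of the $e_k$ with $\lambda_k\le\lambda$. Taking the supremum over unit vectors in this span, and then integrating, we obtain
\begin{equation}\label{spec}
\sup_{x\in\cO}\sum_{\lambda_k\le\lambda}|e_k(x)|^2\le c\lambda,\qquad\#\{k:\lambda_k\le\lambda\}\le c\lambda .
\end{equation}
For $N\ge0$, we let $\Pi_N$ be the spectral projection corresponding to $\lambda_k<2^N\lambda_1$, so that $\Pi_0=0$. We put $\mathcal I_N=\{k:2^N\lambda_1\le\lambda_k<2^{N+1}\lambda_1\}$.

The convection term is defined by
\[
\langle B(u,v),\varphi\rangle=-\sum_{i,j}\int_\cO u_i\,v_j\,\partial_i\varphi_j\,dx,
\]
and $\langle B(u,v),v\rangle=0$ for $u\in V_{1/2}$ and $v\in V$. Multiplication is continuous from $H^{1/2}(\T)\times H^{1/2+\rho}(\T)$ to $H^\rho(\T)$ for $0\le\rho<1/2$ \cite[Chapter 2]{BCD}. Together with \eqref{ext}, this gives
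\begin{equation}\label{bil}
\|B(u,v)\|_{\rho-1}+\|B(v,u)\|_{\rho-1}\le c\|u\|_{1/2}\|v\|_{1/2+\rho},\qquad\rho\in\{0,\kappa\}.
\end{equation}
We write $L_h=B(h,\cdot)+B(\cdot,h)$, and we denote by $\mathcal L$ the space of bounded operators from $V_{1/8}$ to $V_{-9/8}$. The embeddings $V\subset L^{16}$ and $V_{1/8}\subset L^{16/7}$ show that $\|L_h\|_{\mathcal L}\le c\|h\|_1$.

The following lemma, proved in Appendix \ref{appA}, allows us to handle the wall.

\begin{lemma}\label{eigen}
On the torus, $B(e,e)=0$ for every eigenfunction $e$ of $A$. In the no-slip case, for every orthonormal eigenbasis and every $\varphi\in V_4$,
\[
\sum_{k\in\mathcal I_N}\lambda_k^{-1}|\langle B(e_k,e_k),\varphi\rangle|\le c\,2^{-N/4}\|\varphi\|_4 .
\]
\end{lemma}

\section{The skeleton equation and its perturbations}

A \emph{skeleton} with control $f\in L^2(t_0,\infty;H)$ is a solution of
\[
y'+Ay+B(y,y)=f,\qquad y(t_0)\in H .
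\]
Its \emph{action} is $\frac12\|f\|^2$, where $\|f\|$ is the norm of $f$ in $L^2(H)$. Skeletons exist globally, are unique, and satisfy
\begin{equation}\label{energy}
|y(t)|^2+\int_{t_0}^t\|y\|_1^2\,dr\le|y(t_0)|^2+\lambda_1^{-1}\|f\|^2 .
\end{equation}
The difference $w$ of two skeletons $y_1,y_2$ satisfies
\[
\tfrac12\tfrac d{dt}|w|^2+\|w\|_1^2\le c|w|\,\|w\|_1\|y_2\|_1+|f_1-f_2|\,|w| .
\]
By \eqref{energy} and the Gronwall lemma, it follows that
\begin{equation}\label{forget}
|y_1(t)-y_2(t)|\le e^{c(|y_2(t_0)|^2+\|f_2\|^2)}\Big(e^{-\lambda_1(t-t_0)/2}|y_1(t_0)-y_2(t_0)|+\int_{t_0}^t|f_1-f_2|\,dr\Big).
\end{equation}

For a compact interval $J=[t_0,t_1]$ and $\rho\in\{0,\kappa\}$, set
\[
X_\rho(J)=C(J;V_\rho)\cap L^4(J;V_{\rho+1/2}),\qquad X=X_0,
\]
with the sum of the two norms. By interpolation,
\begin{equation}\label{interp}
\|v\|_{L^{2/\sigma}(J;V_\sigma)}\le\|v\|_{X(J)},\qquad0<\sigma\le\tfrac12,
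\end{equation}
and \eqref{energy} gives $\|y\|_{X(J)}\le c(|y(t_0)|+\|f\|)$. We shall consider the perturbed equation
\begin{equation}\label{pert}
v'+Av+B(v,v)+Lv+F=f,
\end{equation}
where $L=L(t)$ and $F=F(t)$ are given and
\[
[L,F]_J:=\|L\|_{L^{16}(J;\mathcal L)}+\|F\|_{L^8(J;V_{-9/8})}<\infty .
\]
A solution on $J$ with data $(L,F,f)$ is an element of $X(J)$ which satisfies \eqref{pert} in the mild sense. By \eqref{interp}, $\|Lv\|_{L^8(J;V_{-9/8})}\le[L,0]_J\|v\|_{X(J)}$.

If $|J|\le1$, the solution of $w'+Aw=g_1+g_2$ satisfies
\begin{equation}\label{heat}
\|w\|_{X_\rho(J)}\le c\big(\|w(t_0)\|_\rho+\|g_1\|_{L^2(J;V_{\rho-1})}+|J|^{1/4}\|g_2\|_{L^8(J;V_{-9/8})}\big).
\end{equation}
The first two terms come from the energy estimate. For the third, use Young's inequality and note that, for $t\le1$, the norm of $e^{-tA}$ from $V_{-9/8}$ to $V_\rho$ is at most $ct^{-5/8}$, and its norm from $V_{-9/8}$ to $V_{\rho+1/2}$ is at most $ct^{-7/8}$.

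\begin{lemma}\label{linear}
Let $|J|\le T$, $\|a\|_{X(J)}+\|b\|_{X(J)}+[L,0]_J\le M$ and $\rho\in\{0,\kappa\}$. For a given $w(t_0)\in V_\rho$, the equation
\[
w'+Aw+B(a,w)+B(w,b)+Lw=g_1+g_2
\]
has a unique solution in $X_\rho(J)$, and
\[
\|w\|_{X_\rho(J)}\le C(T,M)\big(\|w(t_0)\|_\rho+\|g_1\|_{L^2(J;V_{\rho-1})}+\|g_2\|_{L^8(J;V_{-9/8})}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{bil} and \eqref{heat}, the mild equation is a contraction in $X_\rho(J')$, with constant $1/2$, on every subinterval $J'$ of length at most one for which
\[
\|a\|_{L^4(J';V_{1/2})}+\|b\|_{L^4(J';V_{1/2})}+|J'|^{1/4}M
\]
is below a fixed constant. The number of such intervals needed to cover $J$ is bounded in terms of $T$ and $M$.
\end{proof}

\begin{proposition}\label{wp}
For every $v(t_0)\in H$, equation \eqref{pert} has a unique maximal solution. It can cease to exist at a finite time $t_*$ only if $\|v\|_{X([t_0,t])}\to\infty$ as $t\uparrow t_*$. Moreover, given $T$ and $M$ there is a constant $C$ such that every solution on $J=[t_0,t_1]$ with
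\[
|J|\le T,\qquad\|v\|_{X(J)}+[L,F]_J+\|f\|\le M
\]
has the following properties.
\begin{enumerate}
\item $v\in C((t_0,t_1];V_\kappa)$ and $\|v(t)\|_\kappa\le C(t-t_0)^{-\kappa/2}$.
\item If $\varrho:=[\tilde L-L,\tilde F-F]_J\le1/C$, then the solution $\tilde v$ with data $(\tilde L,\tilde F,f)$ and initial value $v(t_0)$ exists on $J$, and $\|\tilde v-v\|_{X(J)}\le C\varrho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y=L^4(J';V_{1/2})\cap L^{16}(J';V_{1/8})$, where $J'=[t_0,t]$. The norm of $e^{-(\cdot-t_0)A}v(t_0)$ in $Y$ tends to zero with $|J'|$. Hence, by \eqref{bil}, \eqref{interp} and \eqref{heat}, the mild equation is a contraction in a small ball of $Y$ when $J'$ is short, and its solution belongs to $X(J')$. Uniqueness follows from Lemma \ref{linear}. If the norm in $X$ stays bounded up to $t_*$, then \eqref{heat} extends $v$ continuously to $t_*$, and we can start again.

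To prove (1), use \eqref{interp} to find $t'\in(t_0,t)$ with $\|v(t')\|_\kappa\le M(t-t_0)^{-\kappa/2}$. Then apply Lemma \ref{linear} on $[t',t_1]$ with $\rho=\kappa$, $a=v$ and $b=0$. The solution it provides is $v$, by uniqueness in $X$.

To prove (2), note that $w=\tilde v-v$ vanishes at $t_0$ and solves
\[
w'+Aw+B(\tilde v,w)+B(w,v)+\tilde Lw=-(\tilde L-L)v-(\tilde F-F).
\]
As long as $\|w\|_{X([t_0,t])}\le1$, Lemma \ref{linear} bounds this norm by $C'(T,M)\varrho$. If $C\ge2C'$, a continuity argument extends the bound to all of $J$.
\end{proof}

We shall mostly apply (2) with $L=0$ and $F=0$, so that $v$ is a skeleton. The next result concerns large solutions, and its bound does not depend on the initial value.

\begin{proposition}\label{down}
For every $K\ge1$ there is $R_K$ with the following property. Let $[L,F]_{[t_0,t_0+1]}\le K$ and $t_0<t_*\le t_0+1$. Let $v$ solve \eqref{pert} with $f=0$ on $[t_0,t_*)$, and suppose that
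\begin{equation}\label{constraint}
|v(t)|^2\le K\big(1+\|v(t)\|_s\big)\quad\text{for almost every }t .
\end{equation}
Then $v$ extends to a solution on $[t_0,t_*]$. If $t_*=t_0+1$, then $|v(t_*)|\le R_K$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that there are constants $c_0\le1$ and $c_1$ such that, if $M\ge1$ and $|v(t)|\le M$, then the solution exists on every interval $J=[t,t']\subset[t_0,t_0+1]$ of length at most $T_M:=c_0(KM)^{-4}$, and $\|v\|_{X(J)}\le c_1M$.

Write $v=v_1+v_2$, where $v_1'+Av_1=-Lv-F$ and $v_1(t)=0$. By \eqref{heat},
\[
\|v_1\|_X\le c|J|^{1/4}K(1+\|v\|_X).
\]
The other part solves $v_2'+Av_2+B(v,v)=0$, so it lies in $L^2(J;V)$. Since $\langle B(v,v),v_2\rangle=\langle B(v,v_1),v_2\rangle$, the energy estimate and \eqref{bil} give $\|v_2\|_X\le c(M+\|v\|_X\|v_1\|_X)$. Therefore
\[
\|v\|_X\le cM+c\,c_0^{1/4}M^{-1}(1+\|v\|_X)^2
\]
on every initial part of $J$ on which $v$ exists. The claim follows by continuity, with $c_1=2c$ and $c_0$ small.

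\emph{Step 2.} Suppose also that $t+T_M\le t_*$. By Step 1 and \eqref{interp}, the second half of $(t,t+T_M)$ contains a time $t'$ at which \eqref{constraint} holds and
\[
\|v(t')\|_s\le(2/T_M)^{s/2}c_1M=C_KM^{1+2s}.
\]
Since $s<1/2$, there is $M_*=M_*(K)\ge1$ such that $|v(t')|\le M/2$ whenever $M\ge M_*$.

\emph{Step 3.} Choose $j\ge0$ with $|v(t_0)|\le2^jM_*$ and put $M_i=\max(2^{j-i},1)M_*$. As long as $t_i+T_{M_i}\le t_*$, Step 2 gives a time $t_{i+1}$ with
\[
|v(t_{i+1})|\le M_{i+1},\qquad T_{M_i}/2\le t_{i+1}-t_i<T_{M_i}.
\]
The increments are bounded below, so we reach an index $i$ with $t_*-t_i<T_{M_i}$. By Step 1, $v$ extends to $t_*$ and $|v(t_*)|\le c_1M_i$. If $i<j$, then $t_*-t_0\le\sum_{l\ge1}T_{2^lM_*}<1$. Thus $M_i=M_*$ when $t_*=t_0+1$, and we can take $R_K=c_1M_*$.
\end{proof}

\section{The stochastic equation}

Except in Section \ref{sec-per}, we make the following assumption. The parameter $\eps\in(0,1]$ may also be restricted to a sequence tending to zero.

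\begin{assumption}\label{assQ}
The operators $Q_\eps$ satisfy $\|Q_\eps\|\le1$ and converge strongly to $I$. In addition, one of the following conditions holds.
\begin{enumerate}
\item[(a)] For each $\eps$, the operator $Q_\eps Q_\eps^*$ commutes with $A^{-1}$.
\item[(b)] For some $\beta>0$, the norms $M_\eps=\|A^{\beta/2}Q_\eps\|$ are finite and $\eps\log M_\eps\to0$.
\end{enumerate}
\end{assumption}

We identify $\R^{\mathbb N}$ with the formal series in the $e_k$. Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\R^{\mathbb N}$ starting at zero, and let $\PP$ be the law of $\sqrt\eps\,Q_\eps W$ on $\Omega$. For every $\omega$, an integration by parts defines
\[
z^N(t)=\int_0^te^{-(t-r)A}\,d\Pi_N\omega(r),
\]
and we set
\[
L^N=L_{z^N},\qquad F^N=B(z^N,z^N),\qquad m^N=|z^N|^2-\E|z^N|^2 .
\]
Notice that nothing is subtracted from $F^N$. The next proposition is proved in Appendix \ref{appA}.

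\begin{proposition}\label{noise}
There is a Borel set $\Omega_\eps$ of full measure on which $(z^N,L^N,F^N,m^N)$ converges to a limit $(z,L,F,m)$ in
\[
C(J;V_{-\kappa})\times L^{16}(J;\mathcal L)\times L^8(J;V_{-9/8})\times C(J;\R),
\]
for every compact interval $J\subset[0,\infty)$. If
\[
\cN_J(\omega)=[L,F]_J+\sup_{t\in J}|m(t)|+\sup_{t\in J,\ t>0}(t\wedge1)^{-\kappa/2}\|z(t)\|_{-\kappa},
\]
then $\sup_{|J|\le T}\E\,\cN_J\to0$ as $\eps\to0$, for every $T$.
\end{proposition}

\begin{definition}
For $\omega\in\Omega_\eps$, the solution of \eqref{sns} is $u=z+v$, where $v$ is the maximal solution of \eqref{pert} with data $(L,F,0)$ and $v(0)=u_0$. Its lifetime is denoted by $\tau_\infty$.
\end{definition}

By Proposition \ref{wp}(2), $u$ is the limit in $V_{-\kappa}$, locally uniformly on $[0,\tau_\infty)$, of the classical solutions driven by $\Pi_N\omega$. If $A^{\beta/2}Q_\eps$ is bounded, then $z^N\to z$ in $L^4(J\times\cO)$ by \eqref{pointvar} below, and $u$ is the usual solution considered in \cite{BCF}.

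The covariance of $z(t)$ is
\[
C_t=\eps\int_0^te^{-rA}Q_\eps Q_\eps^*e^{-rA}\,dr ,
\]
and $\Tr C_\infty=\theta_\eps$. We put $\vartheta_\eps(t)=\Tr(C_\infty-C_t)$. Since $C_\infty-C_t=e^{-tA}C_\infty e^{-tA}$,
\begin{equation}\label{deficit}
0\le\vartheta_\eps(t)\le\frac\eps2\sum_k\lambda_k^{-1}e^{-2\lambda_kt}<\infty,\qquad t>0 .
\end{equation}
The \emph{renormalized energy} of $u\in V_{-s}$ is
\[
\cE_\eps(u)=\limsup_{N\to\infty}\big(|\Pi_Nu|^2-\Tr(\Pi_NC_\infty)\big).
\]
On $H$ it equals $|u|^2-\theta_\eps$. Expanding the square, we find that for $\omega\in\Omega_\eps$, $t>0$ and $w\in V_\kappa$,
\begin{equation}\label{Eformula}
\cE_\eps(z(t)+w)=|w|^2+2\langle z(t),w\rangle+m(t)-\vartheta_\eps(t).
\end{equation}
In particular, $\cE_\eps(u(t))$ is finite and continuous on $(0,\tau_\infty)$, even for white noise. If $\theta_\eps<\infty$, the identity
\[
|z^{N'}-z^N|^2=m^{N'}-m^N+\E|z^{N'}-z^N|^2,\qquad N'>N,
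\]
shows that $z$ and $u$ are continuous in $H$. In this case $\mu_\eps$ denotes the centred Gaussian measure on $H$ with covariance $C_\infty$.

We next describe the effect of restarting and translating the noise.

\begin{lemma}\label{shift}
Let $\omega,\omega'\in\Omega_\eps$, $t_*\ge0$ and $f\in L^2(0,\infty;H)$ satisfy
\[
\omega(t_*+t)-\omega(t_*)=\omega'(t)+\int_0^tf\,dr,\qquad t\ge0 .
\]
Mark with a prime the objects constructed from $\omega'$, and put
\[
h(t)=e^{-tA}z(t_*)+\int_0^te^{-(t-r)A}f(r)\,dr .
\]
Let $J$ be a compact interval in $(0,\infty)$, or in $[0,\infty)$ if $t_*=0$. Then $v$ solves \eqref{pert} on $t_*+J$ with data $(L,F,0)$ if and only if $w=v(t_*+\cdot)+h$ solves it on $J$ with data $(L',F',f)$. Moreover, $u(t_*+\cdot)=z'+w$.
\end{lemma}

\begin{proof}
We have $z^N(t_*+\cdot)=(z')^N+\Pi_Nh$, and $\Pi_Nh\to h$ in $C(J;V)$. In the limit,
\[
z(t_*+\cdot)=z'+h,\qquad L(t_*+\cdot)=L'+L_h,\qquad F(t_*+\cdot)=F'+L'h+B(h,h).
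\]
It remains to substitute these identities in \eqref{pert} and to use the equation $\partial_th+Ah=f$.
\end{proof}

All our exponential estimates come from the next lemma, in which $\hat f(t)=\int_0^tQ_\eps f\,dr$.

\begin{lemma}\label{gauss}
Let $\cS\subset\Omega$ be a Borel set with $\PP(\cS)\ge1/2$.
\begin{enumerate}
\item Outside an event of probability at most $e^{-a/\eps}$, we can write $\omega=\omega'+\hat f$ with $\omega'\in\cS$ and $\frac12\|f\|^2\le a$.
\item For every $f\in L^2(0,\infty;H)$,
\[
\PP(\cS+\hat f)\ge\tfrac14\exp\big(-\|f\|^2/(2\eps)-2\|f\|/\sqrt\eps\,\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The unit ball $\mathcal B$ of the Cameron--Martin space of $\PP$ is $\{\sqrt\eps\,\hat f:\|f\|\le1\}$. Borell's inequality \cite[Theorem 4.3.3]{Bog} says that $\cS+t\mathcal B$ has inner measure at least $\Phi(t)\ge1-e^{-t^2/2}$, where $\Phi$ is the standard normal distribution function. With $t=\sqrt{2a/\eps}$ we obtain (1). For (2), apply the Cameron--Martin formula and restrict the integral to the part of $\cS$ on which $\int\langle f,dW\rangle\le2\|f\|$. This part has probability at least $1/4$, by Chebyshev's inequality.
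\end{proof}

\section{The quasi-potential}

By \eqref{U}, $U(\phi)$ is the infimum of the actions of the skeletons which join $0$ to $\phi$ in finite time. We take three facts from \cite[Propositions 6.1, 6.5 and 6.6]{BCF}: $U(\phi)$ is finite exactly when $\phi\in V$; the level sets
\[
K_a=\{\phi\in H:U(\phi)\le a\}
\]
are compact in $H$; and $U$ is continuous on $V$. We extend $U$ by $+\infty$ outside $H$. In particular, the minimum $\Lambda(\ell)$ of $U$ on the sphere $|\phi|^2=\ell$ is attained.

\begin{proposition}\label{Lambda}
For $\ell>\ell'\ge0$,
\begin{equation}\label{Lincr}
\Lambda(\ell)-\Lambda(\ell')\ge\lambda_1(\ell-\ell').
\end{equation}
In particular, $U(\phi)\ge\lambda_1|\phi|^2$. For $\ell\ge0$, the infima of $U$ over $\{|\phi|^2\ge\ell\}$ and over $\{|\phi|^2>\ell\}$ both equal $\Lambda(\ell)$. If $\cO$ is the torus or a disc, then $\Lambda(\ell)=\lambda_1\ell$.
\end{proposition}

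\begin{proof}
Along any skeleton,
\[
\tfrac12|f|^2-\lambda_1\tfrac d{dt}|y|^2=\tfrac12|f-2\lambda_1y|^2+2\lambda_1\big(\|y\|_1^2-\lambda_1|y|^2\big)\ge0 .
\]
A skeleton from $0$ to the sphere $|\phi|^2=\ell$ crosses the sphere $|\phi|^2=\ell'$. Its action is at least $\Lambda(\ell')$ before the crossing and at least $\lambda_1(\ell-\ell')$ after it. This proves \eqref{Lincr}. The statement on the infima follows from \eqref{Lincr} and the continuity of $U$ on $V$.

Suppose that $Ae=\lambda_1e$, $|e|^2=\ell$ and $B(e,e)=0$. The path
\[
y(t)=\frac{\sinh\lambda_1t}{\sinh\lambda_1T}\,e,\qquad0\le t\le T,
\]
has action $\lambda_1\ell/(1-e^{-2\lambda_1T})$, so that $\Lambda(\ell)=\lambda_1\ell$. On the torus such an $e$ exists by Lemma \ref{eigen}. In a disc centred at the origin, the first eigenfunction is a circular flow $g(|x|)\,x^\perp$ (see \cite{Kel}), and the convection term of a circular flow is a gradient.
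\end{proof}

\section{A periodic example with a non-commuting covariance}\label{sec-per}

We show here that the last part of Assumption \ref{assQ} cannot be omitted, and that the convergence to zero in (b) cannot be replaced by boundedness.

\begin{proposition}\label{example}
Let $\cO$ be the torus and $u_0=0$. There are orthogonal projections $Q_\eps$ of finite rank, converging strongly to $I$, with $\eps\log\|A^{1/2}Q_\eps\|$ bounded, and a ball $D$ of $V_{-s}$ centred at the origin, such that $u$ leaves $D$ before time $1$ with probability tending to one.
\end{proposition}

By contrast, $\min_{\partial D}U>0$ by Proposition \ref{Lambda}.

\begin{proof}
For $k\in\mathbb Z^2\setminus\{0\}$ put $k^\perp=(-k_2,k_1)$ and $b_k=(\sqrt2\,\pi|k|)^{-1}k^\perp\cos(k\cdot x)$, and write $k'=k+(1,0)$. Let $Z_\eps$ be the set of those $k$ for which $k_1$ is even, $k_1,k_2>0$ and $1/\eps<|k|\le e^{1/\eps}$. We take for $Q_\eps$ the orthogonal projection onto the span of the eigenfunctions with eigenvalue at most $\eps^{-2}$ and of the vectors $b_k+b_{k'}$, $k\in Z_\eps$.

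Put $\Theta=(0,\sin x_1)$ and $\nu_k=|k|^2+|k'|^2$. A direct computation gives
\[
B(b_k,b_{k'})+B(b_{k'},b_k)=\frac{k_2(2k_1+1)}{4\pi^2|k||k'|}\,\Theta+O(|k|^{-1})\quad\text{in }H .
\]
The diagonal terms in $\E F(t)$ vanish by Lemma \ref{eigen}, and therefore
\[
\E F(t)=\eps\sum_{k\in Z_\eps}\frac{1-e^{-\nu_kt}}{2\nu_k}\big(B(b_k,b_{k'})+B(b_{k'},b_k)\big).
\]
Comparing the sum with an integral, we see that $\E F\to\gamma\Theta$ in $L^8(0,1;H)$, where $\gamma=1/(32\pi^2)$.

Steps 1 to 3 in the proof of Proposition \ref{noise} use only the bound $\|Q_\eps\|\le1$. They show that $z$, $L$ and $F-\E F$ tend to zero in probability. By Proposition \ref{wp}(2), $u$ converges in probability in $C([0,1];V_{-s})$ to the solution of $y'+Ay+B(y,y)=-\gamma\Theta$, $y(0)=0$. This solution is $-\gamma(1-e^{-t})\Theta$, so any sufficiently small ball has the required property.
\end{proof}

\section{Application to the exit problem}\label{sec-exit}

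We describe a domain by an inequality $G_\eps<0$, and we put
\[
\tau=\inf\{t\in[0,\tau_\infty):G_\eps(u(t))\ge0\},\qquad\inf\emptyset=\infty .
\]
With this convention, $\tau<\infty$ means that the solution leaves the domain before any explosion. We consider three cases. In each of them we associate with $G_\eps$ a continuous function $\bar G$ on $H$.

\begin{enumerate}
\item[(I)] $G_\eps=G$ is a Lipschitz function on $V_{-s}$, and $\bar G=G$.
\item[(II)] $G_\eps=\cE_\eps-\ell_\eps$ with $\ell_\eps\to\ell\in\R$, and $\bar G(\phi)=|\phi|^2-\ell$.
\item[(III)] $\theta_\eps<\infty$, $G_\eps=G$ is a Lipschitz function on $H$, and the limit
\begin{equation}\label{average}
\bar G(\phi)=\lim_{\eps\to0}\int_HG(\phi+\xi)\,\mu_\eps(d\xi)
\end{equation}
exists in $\R$ for every $\phi\in H$.
\end{enumerate}

Every open set of $V_{-s}$ or of $H$, other than the empty set and the whole space, has the form $\{G<0\}$, with $G$ the signed distance to its boundary. The integrals in \eqref{average} are uniformly Lipschitz in $\phi$. Hence, if $\theta_\eps$ is bounded, the limit exists along a subsequence. If $\theta_\eps\to0$, then $\bar G=G$. We call the problem \emph{bounded} in case (II), and in the other two cases when $\{G<0\}$ is bounded in $V_{-s}$.

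In cases (I) and (III) we put $g_\eps(t,\phi)=\E\,G(\phi+z(t))$. In case (II) we put $g_\eps(t,\phi)=|\phi|^2-\vartheta_\eps(t)-\ell_\eps$. In all cases, for every $t_0>0$ and every compact set $\cK\subset H$,
\begin{equation}\label{gconv}
\lim_{\eps\to0}\ \sup_{t\ge t_0,\ \phi\in\cK}|g_\eps(t,\phi)-\bar G(\phi)|=0 .
\end{equation}
In case (I) this follows from Proposition \ref{noise}, and in case (II) from \eqref{deficit}. In case (III), use \eqref{deficit} and the fact that $\mu_\eps$ is the law of $z(t)+\xi$, where $\xi$ is an independent centred Gaussian vector with $\E|\xi|^2=\vartheta_\eps(t)$.

Let $y^0$ be the skeleton with zero control starting from $u_0$. The condition under which the solution does not leave at once is
\begin{equation}\label{start}
\limsup_{\eps\to0}\ \sup_{t\ge0}\ g_\eps(t,y^0(t))<0 .
\end{equation}
Finally, we set
\[
\Ul=\inf\{U(\phi):\bar G(\phi)\ge0\},\qquad\Uu=\inf\{U(\phi):\bar G(\phi)>0\}.
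\]
We assume that $\bar G$ is positive somewhere. Then $\Ul\le\Uu<\infty$, because $V$ is dense in $H$.

\begin{theorem}\label{main}
Let Assumption \ref{assQ} hold, with no-slip or periodic boundary conditions. In each of the cases {\rm(I)}, {\rm(II)} and {\rm(III)} the following statements are true.
\begin{enumerate}
\item If \eqref{start} holds, then for every $\eta>0$
\[
\lim_{\eps\to0}\PP\big(\Ul-\eta\le\eps\log\tau\le\Uu+\eta\big)=1 .
\]
Moreover, the distance in $V_{-s}$ from $u(\tau)$ to $K_{\Uu}\cap\{\bar G\ge0\}$ tends to zero in probability.
\item If the problem is bounded, then
\[
\limsup_{\eps\to0}\ \eps\log\sup_{u_0\in H}\E\tau\le\Uu .
\]
If \eqref{start} also holds, then $\liminf_{\eps\to0}\eps\log\E\tau\ge\Ul$.
\item If the problem is bounded and $\bar G(u_0)>0$, then $\E\tau\to0$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, which are proved in Appendix \ref{appB}.

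\begin{lemma}\label{confine}
Let $\eta>0$ and $0<a'<a$. There is $T\ge1$ such that, with probability tending to one, $\tau_\infty>e^{a'/\eps}$ and the following two properties hold.
\begin{enumerate}
\item For $0<t\le T$,
\[
\|u(t)-y^0(t)\|_{-s}+|G_\eps(u(t))-g_\eps(t,y^0(t))|\le\eta .
\]
\item For each $t\in[T,e^{a'/\eps}]$ there is $\phi\in K_a$ with
\[
\|u(t)-\phi\|_{-s}+|G_\eps(u(t))-\bar G(\phi)|\le\eta .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{escape}
Let $a>\Uu$ and $R>0$, and put
\[
\sigma_R=\inf\{t\in(0,\tau_\infty):\|u(t)\|_{-s}>R\ \text{and}\ \cE_\eps(u(t))>R\}.
\]
There are $T$ and $\eps_0$, independent of $u_0$, such that
\[
\PP(\tau\wedge\sigma_R>nT)\le(1-e^{-a/\eps})^n,\qquad n\ge1,\quad\eps\le\eps_0 .
\]
\end{lemma}

\begin{lemma}\label{instant}
Let $\bar G(u_0)>0$ and $a>0$. For every sufficiently small $t_0>0$, we have $\PP(\tau>t_0)\le e^{-a/\eps}$ for all small $\eps$.
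\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{start}. Since $y^0(t)\to0$, \eqref{gconv} gives $\bar G(0)<0$, and so $\Ul>0$. Let $0<a'<a<\Ul$. The function $\bar G$ has a negative maximum on the compact set $K_a$, and $G_\eps(u_0)=g_\eps(0,u_0)<0$ for small $\eps$. Lemma \ref{confine}, with $\eta$ small, gives $\PP(\tau\ge e^{a'/\eps})\to1$. This proves the lower bounds in (1) and (2).

Next let $\Uu<b<a'<a$. By Lemma \ref{confine}, there is $R$ such that $\sigma_R\ge e^{a'/\eps}$ with probability tending to one. By Lemma \ref{escape}, applied with $b$ in place of $a$, we have $\tau\wedge\sigma_R<e^{a'/\eps}$ with probability tending to one. This proves the upper bound in (1).

With the same $a$ and $a'$, the time $\tau$ thus lies in the interval covered by Lemma \ref{confine}(2), with probability tending to one. By continuity, $G_\eps(u(\tau))\ge0$. So $u(\tau)$ is within $\eta$ of $K_a\cap\{\bar G\ge-\eta\}$. These compact sets decrease to $K_{\Uu}\cap\{\bar G\ge0\}$ as $a\downarrow\Uu$ and $\eta\downarrow0$, and this completes the proof of (1).

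If the problem is bounded, then $\tau\le\sigma_R$ for a large $R$ and all small $\eps$. For $b>\Uu$, Lemma \ref{escape} gives
\begin{equation}\label{second}
\E\tau^2\le2T^2e^{2b/\eps},
\end{equation}
uniformly in $u_0$, and (2) follows. Finally, by \eqref{second} and Lemma \ref{instant} with $a=4b$,
\[
\E\tau\le t_0+(\E\tau^2)^{1/2}\,\PP(\tau>t_0)^{1/2}\le t_0+2Te^{-b/\eps}.
\]
Since $t_0$ is arbitrarily small, this proves (3).
\end{proof}

We now derive the statements announced in the introduction.

\begin{corollary}\label{domains}
Let $Y=V_{-s}$, or let $Y=H$ and $\theta_\eps\to0$. Let $D$ be a bounded open subset of $Y$ which contains $0$ and the orbit of $y^0$. Suppose that each point of $V\cap\partial D$ is a limit in $V$ of points outside $\overline D$. Then the exit time from $D$ satisfies
\[
\lim_{\eps\to0}\eps\log\E\tau=\min_{\partial D}U,
\]
and $\eps\log\tau$ converges in probability to the same limit. For $Y=V_{-s}$, this includes the case $Q_\eps=I$.
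\end{corollary}

\begin{proof}
Take for $G$ the signed distance, so that $\bar G=G$. The orbit together with $0$ is a compact subset of $D$, and $g_\eps(t,\phi)\to G(\phi)$ uniformly in $t\ge0$ and $\phi$. Hence \eqref{start} holds. A skeleton from $0$ to a point outside $D$ crosses $\partial D$, so $\Ul=\min_{\partial D}U$. The continuity of $U$ on $V$ gives $\Uu=\Ul$.
\end{proof}

\begin{remark}
Under Assumption \ref{assQ}(b) we have $\theta_\eps\to0$, by \eqref{logbound} below. The operators $Q_\delta$ of \cite{BCF} satisfy (b) whenever $\eps$ tends to zero fast enough in relation to $\delta$. Moreover, the conditions on $D$ in \cite[Corollary 9.11]{BCF} imply those of Corollary \ref{domains}. A diagonal argument therefore gives back \eqref{iterated}.
\end{remark}

\begin{corollary}\label{convex}
Let $D\subset H$ be bounded, open and convex, with $0\in D$. Suppose that $G=p_D-1$ falls under case {\rm(III)}, and put $D_*=\{\bar G<0\}$. If $D_*$ contains $0$ and the orbit of $y^0$, then the exit time from $D$ satisfies
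\[
\lim_{\eps\to0}\eps\log\E\tau=\min_{\partial D_*}U .
\]
If $\bar G(u_0)>0$, then $\E\tau\to0$.
\end{corollary}

\begin{proof}
The function $G$ is convex and Lipschitz. Jensen's inequality gives
\[
G(\phi)\le g_\eps(t,\phi)\le\int G(\phi+\xi)\,\mu_\eps(d\xi),\qquad t\ge0 .
\]
Thus $\bar G$ is positive somewhere, and \eqref{start} holds if $D_*$ contains $0$ and the orbit. In that case $\bar G$ is convex and $\bar G(0)<0$, so $\bar G(t\phi)>0$ whenever $\bar G(\phi)\ge0$ and $t>1$. As before, $\Ul=\Uu=\min_{\partial D_*}U$. The last statement is Theorem \ref{main}(3).
\end{proof}

\begin{corollary}\label{balls}
\leavevmode
\begin{enumerate}
\item If $\ell>|u_0|^2$, the exit time from $\{\cE_\eps<\ell\}$ satisfies $\eps\log\E\tau\to\Lambda(\ell)$. No condition on $\theta_\eps$ is needed, and $Q_\eps=I$ is allowed.
\item If $\theta_\eps\to\theta\in[0,\infty]$, the exit time from the ball $\{|u|<r\}$ of $H$ satisfies \eqref{phase}.
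\item If $|u_0|<r$, the exit time from this ball satisfies $\eps\log\E\tau\to\Lambda(r^2)$ if and only if $\theta_\eps\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (II) we have $\Ul=\Uu=\Lambda(\max(\ell,0))$, by Proposition \ref{Lambda}. Since $|y^0(t)|\le|u_0|$, condition \eqref{start} holds if $\ell>|u_0|^2$. This gives (1). It also gives (2) for finite $\theta$, if we take $\ell_\eps=r^2-\theta_\eps$ and use Theorem \ref{main}(3) when $|u_0|^2+\theta>r^2$. If $\theta=\infty$, the ball is contained in $\{\cE_\eps<-1\}$ for small $\eps$, and we apply Theorem \ref{main}(3) to that set.

The sufficiency in (3) is contained in (2). If $\theta_\eps$ does not tend to zero, pass to a subsequence along which $\theta_\eps\to\theta>0$. By Theorem \ref{main}(2) if $\theta$ is finite, and by the case just treated otherwise,
\[
\limsup\ \eps\log\E\tau\le\Lambda(\max(r^2-\theta,0)),
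\]
and the right side is less than $\Lambda(r^2)$ by \eqref{Lincr}.
\end{proof}

\begin{remark}
The theorem also identifies $U$ pointwise for the white noise equation. Let $u_0=0$ and $\phi\in H\setminus\{0\}$, and apply part (1) to $G=\eta-\|\cdot-\phi\|_{-s}$ with $\eta$ small. If $\tau$ is the time at which $u$ first comes within $\eta$ of $\phi$ in $V_{-s}$, then $\eps\log\tau$ converges in probability to the minimum of $U$ on the closed ball of radius $\eta$ around $\phi$. Here $\Ul=\Uu$ because the ball is convex and $U$ is continuous on $V$. By the compactness of the level sets, this minimum increases to $U(\phi)$ as $\eta\downarrow0$.
\end{remark}

\appendix

\section{Proofs of the auxiliary estimates}\label{appA}

\begin{proof}[Proof of Lemma \ref{eigen}]
Let $e$ be a normalized eigenfunction, so that $-\Delta e+\nabla p=\lambda e$, and put $\varpi=\partial_1e_2-\partial_2e_1$. Then
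\[
\Delta p=0,\qquad-\Delta\varpi=\lambda\varpi,\qquad\|\varpi\|_{L^2}\le c\lambda^{1/2},\qquad\|\nabla p\|_{L^2}\le c\lambda .
\]
Write $a^\perp=(-a_2,a_1)$. From $\Delta e=\nabla^\perp\varpi$ we get $\lambda e^\perp=\nabla\varpi+\nabla^\perp p$. Since $(e\cdot\nabla)e=\varpi e^\perp+\frac12\nabla|e|^2$, it follows that
\begin{equation}\label{Bee}
\langle B(e,e),\varphi\rangle=\lambda^{-1}\int_\cO\varpi\;\varphi\cdot\nabla^\perp p\,dx,\qquad\varphi\in V .
\end{equation}
On the torus $p$ is constant, and the first statement follows.

In the no-slip case let $\|\varphi\|_4\le1$, so that $\|\varphi\|_{C^2(\overline\cO)}\le c$. We split $\varphi$ by the usual cut-off of the stream function. Let $d$ be the distance to $\partial\cO$, and fix a collar $\{d<2h_0\}$ in which $d$ is smooth. The extension of $\varphi$ by zero is divergence free in the plane, so $\varphi=\nabla^\perp\psi$ with $\psi$ constant on each component of $\partial\cO$. In each component of the collar we subtract this constant, and then $|\psi|\le cd^2$ and $|\nabla\psi|\le cd$. Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $h=h_02^{-N/4}$, put
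\[
\varphi_b=\nabla^\perp\big(\chi(d/h)\psi\big),\qquad\varphi_i=\varphi-\varphi_b .
\]
Both fields are divergence free. They are supported in $\{d\le2h\}$ and $\{d\ge h\}$ respectively. Their first derivatives are bounded by $c$, and their second derivatives by $c/h$.

For the boundary part, \eqref{spec} gives
\[
\sum_{k\in\mathcal I_N}\lambda_k^{-1}|\langle B(e_k,e_k),\varphi_b\rangle|\le c\int_{\{d\le2h\}}\sum_{k\in\mathcal I_N}\lambda_k^{-1}|e_k|^2\,dx\le ch .
\]
For the interior part, put $g=\varphi_i\cdot\nabla^\perp p$, which has compact support in $\cO$. Since $p$ is harmonic, Caccioppoli's inequality gives $\|\nabla^2p\|_{L^2(\{d\ge h\})}\le c\lambda/h$, and hence $\|\Delta g\|_{L^2}\le c\lambda/h$. By \eqref{Bee} and the equation for $\varpi$,
\[
|\langle B(e,e),\varphi_i\rangle|=\lambda^{-2}\Big|\int_\cO\varpi\,\Delta g\,dx\Big|\le c\lambda^{-1/2}h^{-1}.
\]
As $\sum_{k\in\mathcal I_N}\lambda_k^{-1}\le c$, the sum in the lemma is at most $c(h+2^{-N/2}h^{-1})\le c2^{-N/4}$.
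\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
All inequalities between covariances are meant in the sense of quadratic forms. Since $\|Q_\eps\|\le1$, we have $C_t\le\frac\eps2A^{-1}(I-e^{-2tA})$. For $t>t'$, write $z^N(t)-z^N(t')$ as the sum of $(e^{-(t-t')A}-I)z^N(t')$ and an independent term. We obtain
\begin{equation}\label{cov}
\operatorname{Cov}\big(z^N(t)-z^N(t')\big)\le\eps A^{-1}\big(I-e^{-(t-t')A}\big)\le\eps\min(t-t',A^{-1}).
\end{equation}
The case $t'=0$ bounds the covariance of $z^N(t)$ itself.

Let $\xi,\xi'$ be jointly Gaussian centred vectors, with covariances bounded by $C$ and $C'$. Wick's formula and the Cauchy--Schwarz inequality give, for any bounded operator $S$,
\begin{equation}\label{wick}
\Var\langle\xi,S\xi'\rangle\le2\|C^{1/2}S\,C'^{1/2}\|_{HS}^2 .
\end{equation}
We also use the equivalence of all moments in the first two Wiener chaoses, with values in a Hilbert space. Put $\xi_N=z^{N+1}-z^N$. We shall bound the increments in $N$ of the four components by summable sequences, uniformly over intervals $J$ with $|J|\le T$. This gives the almost sure convergence.

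\smallskip
\emph{Step 1: $m$ and $z$.} For $\rho\in\{0,\kappa\}$ put
\[
n_N^\rho(t)=\|\xi_N(t)\|_{-\rho}^2-\E\|\xi_N(t)\|_{-\rho}^2,
\]
so that $n_N^0=m^{N+1}-m^N$. There are at most $c2^N$ indices in $\mathcal I_N$. By \eqref{cov} and \eqref{wick}, $\Var n_N^\rho(t)\le c\eps^22^{-N}$ and
\[
\Var\big(n_N^\rho(t)-n_N^\rho(t')\big)\le c\eps^2\min(|t-t'|,2^{-N})\le c\eps^22^{-N/2}|t-t'|^{1/2}.
\]
Kolmogorov's criterion yields $\E\|n_N^\rho\|_{C^{1/8}(J)}\le c_T\,\eps\,2^{-N/4}$. Moreover,
\[
\E\|\xi_N(t)\|_{-\kappa}^2\le c\eps\,2^{-N\kappa}\min(2^Nt,1),
\]
and the sum of the right side over $N$ is at most $c\eps(t\wedge1)^\kappa$. The $\xi_N$ are orthogonal in $V_{-\kappa}$, so $m^N$ and $z^N$ converge as stated. Since $n_N^\kappa(0)=0$ and $\kappa\le1/8$, we also obtain
\[
\E\sup_J|m|+\E\sup_J\,(t\wedge1)^{-\kappa}\|z(t)\|_{-\kappa}^2\le c_T\,\eps .
\]

\smallskip
\emph{Step 2: $L$.} Put $\alpha=1/32$. Say that a centred Gaussian vector $\xi$, with values in the span of finitely many $e_k$, has \emph{size} $\mu$ if its covariance is at most $\mu^2A^{\alpha-1}$. By \eqref{cov}, $z^N(t)$ has size $c\sqrt\eps$ and $\xi_N(t)$ has size $c\sqrt\eps\,2^{-N\alpha/2}$. By \eqref{ext} and duality, a vector of size $\mu$, regarded as a field on $\T$, has covariance at most $c\mu^2(I-\Delta)^{\alpha-1}$.

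Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks on $\T$. Then $\E|\Delta_j\xi(x)|^2\le c\mu^22^{2j\alpha}$ for every $x$. Bernstein's inequality from $L^{32}$ to $L^\infty$ gives
\[
\big(\E\|\Delta_j\xi\|_{L^\infty}^{32}\big)^{1/32}\le c\mu\,2^{j\alpha+j/16}=c\mu\,2^{3j/32}.
\]
For scalar functions $a$ and $b$ on $\T$,
\[
\|(ab)(\cdot+h)-ab\|_{L^1}\le c|h|^{1/8}\|a\|_{H^{1/8}}\|b\|_{H^{1/8}},
\]
and hence $\|\Delta_j(ab)\|_{L^1}\le c2^{-j/8}\|a\|_{H^{1/8}}\|b\|_{H^{1/8}}$. We apply this to the components of $v\in V_{1/8}$ and of $\nabla\varphi$, with $\varphi\in V_{9/8}$. By \eqref{ext},
\[
\|L_\xi\|_{\mathcal L}\le c\sum_j2^{-j/8}\|\Delta_j\xi\|_{L^\infty},
\]
so that $\E\|L_\xi\|_{\mathcal L}^{32}\le c\mu^{32}$. Since $L^{N+1}-L^N=L_{\xi_N}$, the sequence $L^N$ converges and $\E[L,0]_J\le c_T\sqrt\eps$.

\smallskip
\emph{Step 3: the centred part of $F$.} Let $\xi$ and $\xi'$ be jointly Gaussian, of sizes $\mu$ and $\mu'$. By \eqref{wick}, the Fourier coefficient of index $n$ of $\xi\otimes\xi'$ on $\T$ has variance at most
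\[
c\mu^2\mu'^2\sum_l(1+|l|)^{2\alpha-2}(1+|n-l|)^{2\alpha-2}\le c\mu^2\mu'^2(1+|n|)^{4\alpha-2}.
\]
This is summable against $(1+|n|)^{-1/4}$, because $4\alpha<1/4$. Thus the centred part of $\xi\otimes\xi'$ has moments of order $\mu\mu'$ in $H^{-1/8}(\T)$. By \eqref{ext},
\[
\E\|B(\xi,\xi')-\E B(\xi,\xi')\|_{-9/8}^8\le c(\mu\mu')^8 .
\]
We apply this to
\begin{equation}\label{Finc}
F^{N+1}-F^N=B(\xi_N,z^{N+1})+B(z^N,\xi_N).
\end{equation}
It follows that $F^N-\E F^N$ converges in $L^8(J;V_{-9/8})$, and that the norm of the limit has expectation at most $c_T\eps$.

\smallskip
\emph{Step 4: the mean of $F$.} Under (a), choose an eigenbasis which also diagonalizes $Q_\eps Q_\eps^*$. Then
\[
R_N(t):=\E F^{N+1}(t)-\E F^N(t)=\sum_{k\in\mathcal I_N}a_k(t)B(e_k,e_k),\qquad0\le a_k(t)\le\eps/\lambda_k .
\]
By \eqref{spec}, $\|R_N\|_{-1}\le c\eps$. By Lemma \ref{eigen}, $\|R_N\|_{-4}\le c\eps2^{-N/4}$. Interpolation gives $\|R_N\|_{-9/8}\le c\eps2^{-N/96}$, uniformly in $t$, and this is summable.

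Under (b), we have $Q_\eps Q_\eps^*\le M_\eps^2A^{-\beta}$ in addition to $Q_\eps Q_\eps^*\le I$. By \eqref{spec},
\begin{equation}\label{pointvar}
\sup_{t,x}\E|\xi_N(t,x)|^2\le c\eps M_\eps^22^{-N\beta}.
\end{equation}
Let $N_0$ be the least integer such that $2^{N_0\beta}\ge(2+M_\eps)^2$. For $N\le N_0$, \eqref{spec} and \eqref{cov} give $\E|z^N(t,x)|^2\le c\eps N_0$. For the blocks beyond $N_0$ we use \eqref{pointvar} and the triangle inequality. We obtain
\begin{equation}\label{logbound}
\sup_{N,t,x}\E|z^N(t,x)|^2\le c\eps\log(2+M_\eps).
\end{equation}
For any $\xi$ and $\xi'$,
\[
\|\E B(\xi,\xi')\|_{-1}\le c\sup_x\big(\E|\xi(x)|^2\,\E|\xi'(x)|^2\big)^{1/2}.
\]
Hence $\E F^N$ converges in $V_{-1}$, uniformly in $t$, by \eqref{Finc}, \eqref{pointvar} and \eqref{logbound}. Its limit has norm at most $c\eps\log(2+M_\eps)$, which tends to zero.
\end{proof}

\section{Proofs of the lemmas in Section \ref{sec-exit}}\label{appB}

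We first show that $G_\eps(z(t)+w)$ is close to its mean, uniformly in time.

\begin{lemma}\label{obs}
Let $\cK\subset H$ be compact and let $\eta>0$. There is $\eta'\in(0,1)$, which may be taken arbitrarily small, with the following property. For all $T,M,\varrho>0$ there are Borel sets $\cS_\eps(J)\subset\Omega_\eps$, indexed by the intervals with $|J|\le T$, such that
\[
\lim_{\eps\to0}\ \inf_J\ \PP(\cS_\eps(J))=1 .
\]
On $\cS_\eps(J)$ we have $\cN_J\le\varrho$, and
\begin{equation}\label{obsineq}
|G_\eps(z(t)+w)-g_\eps(t,\phi)|\le\eta
\end{equation}
whenever $t\in J$, $t>0$, $\phi\in\cK$, $|w-\phi|\le\eta'$ and $\|w\|_\kappa\le M(t\wedge1)^{-\kappa/2}$. Up to a null set, $\cS_\eps(J)$ depends only on the restriction of $\omega$ to $[0,\max J]$.
\end{lemma}

\begin{proof}
In case (I), the left side of \eqref{obsineq} is at most a constant times $\eta'+\cN_J+\E\cN_J$. In case (II), by \eqref{Eformula}, it is at most
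\[
\big||w|^2-|\phi|^2\big|+(1+2M)\cN_J .
\]
In both cases we choose $\eta'$ small, take $\cS_\eps(J)=\{\cN_J\le\varrho'\}$ with $\varrho'\le\varrho$ small, and apply Proposition \ref{noise}.

In case (III), we may suppose that $G$ has Lipschitz constant one. We cover $\cK$ by finitely many balls of radius $\eta'$. It then suffices to prove that, for fixed $\phi$, the continuous process
\[
\Xi(t)=G(\phi+z(t))-\E\,G(\phi+z(t))
\]
satisfies $\E\sup_J|\Xi|\le c_T\sqrt\eps$.

For $0<h\le1$, let $\Xi_h(t)$ be the conditional expectation of $\Xi(t)$ given the noise up to time $(t-h)^+$. Conditionally, $z(t)$ is Gaussian with covariance at most $\eps hI$. Gaussian concentration gives, for $p<\infty$,
\[
\|\Xi(t)-\Xi_h(t)\|_{L^p(\Omega)}\le c_p\sqrt{\eps h},\qquad\|\Xi(t)\|_{L^p(\Omega)}\le c_p\sqrt\eps .
\]
The function $\Psi(\psi)=\E\,G(\phi+\psi+z(h))$ has Lipschitz constant one, and
\[
\Xi_h(t)=\Psi\big(e^{-hA}z((t-h)^+)\big)-\E\,\Psi\big(e^{-hA}z((t-h)^+)\big).
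\]
For $t\le h$ both sides are zero. By \eqref{cov} and the bound $\Tr e^{-2hA}\le c/h$,
\[
\|\Xi_h(t)-\Xi_h(t')\|_{L^p(\Omega)}\le c_p\big(\eps|t-t'|/h\big)^{1/2}.
\]
For $|t-t'|\le1$ we choose $h=|t-t'|^{1/2}$ and obtain
\[
\|\Xi(t)-\Xi(t')\|_{L^p(\Omega)}\le c_p\sqrt\eps\,|t-t'|^{1/4}.
\]
Kolmogorov's criterion completes the proof.
\end{proof}

In the remaining proofs the constants are always chosen in the same order. First comes $\eta'$, and then the length of the time interval. Next we choose $M$ by Proposition \ref{wp}(1), and $\varrho\le1$ by Proposition \ref{wp}(2). The effect of these two choices is that, for initial values and controls in given balls, the solution of \eqref{pert} with $[L,F]_J\le\varrho$ exists on $J=[t_0,t_1]$, stays within $\eta'/2$ of the corresponding skeleton in $H$, and has norm at most $M(t-t_0)^{-\kappa/2}$ in $V_\kappa$. Finally, $\eps$ is taken small.

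\begin{proof}[Proof of Lemma \ref{confine}]
Put $r_a=(a/\lambda_1)^{1/2}$ and $R=\max(|u_0|,2r_a+1)$. By Proposition \ref{Lambda}, $K_a$ lies in the ball of $H$ of radius $r_a$. Apply Lemma \ref{obs} to the compact set $K_a\cup y^0([0,\infty))$, with $\eta/3$ in place of $\eta$. We take $\eta'$ and $\varrho$ so small that $|w-\phi|\le\eta'$ and $\|\zeta\|_{-\kappa}\le\varrho$ imply $\|\zeta+w-\phi\|_{-s}\le\eta/3$.

Consider a skeleton with action at most $a$ whose initial value has norm at most $R+r_a$. The skeleton with the same control and initial value zero stays in $K_a$. By \eqref{forget}, there is $T\ge1$ such that, after a time $T$, the first skeleton stays within $\eta'/2$ of $K_a$. Choose $M$ and $\varrho$ for intervals of length at most $2T$, initial values of norm at most $R+r_a$, and actions at most $a$.

On $\cS_\eps([0,T])$, the solution $v$ stays within $\eta'/2$ of $y^0$ up to time $T$, and (1) follows from \eqref{obsineq}.

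For (2), let $J_n=[nT,(n+2)T]$. We apply Lemma \ref{gauss}(1) to each of the sets $\cS_\eps(J_n)$ with $0\le n\le e^{a'/\eps}$. Outside an event of probability at most $(1+e^{a'/\eps})e^{-a/\eps}$, which tends to zero, we have $\omega\in\Omega_\eps$ and, for each such $n$,
\[
\omega=\omega_n+\hat f_n,\qquad\omega_n\in\cS_\eps(J_n),\qquad\tfrac12\|f_n\|^2\le a .
\]
We prove by induction that $v$ exists up to time $nT$ and that $|v(nT)|\le R$. This is true for $n=0$; suppose it is true for $n$. Apply Lemma \ref{shift} with $t_*=0$, $\omega'=\omega_n$ and the control $Q_\eps f_n$, whose action is at most $a$. The corresponding function $h$ satisfies $|h(t)|\le r_a$. So $w=v+h$ has norm at most $R+r_a$ at time $nT$, and it solves \eqref{pert} with a perturbation of size at most $\varrho$ on $J_n$. Therefore $w$ and $v$ exist on $J_n$. Moreover, for each $t\in[(n+1)T,(n+2)T]$ there is $\phi\in K_a$ such that
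\[
|w(t)-\phi|\le\eta',\qquad\|w(t)\|_\kappa\le M .
\]
In particular $|v((n+1)T)|\le2r_a+\eta'\le R$, which completes the induction. Since $u=z'+w$, where $z'$ is constructed from $\omega_n$, property (2) follows from \eqref{obsineq} and \eqref{gconv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{escape}]
\emph{Step 1: there is no explosion before $\sigma_R$.} Let $\omega'\in\Omega_\eps$, let $z'$ be constructed from it, and let $J$ be a compact interval in $(0,\infty)$. Suppose that $t\in J$ and $w\in V_s$. If $\|z'(t)+w\|_{-s}\le R$, then
\[
|w|^2\le\|w\|_{-s}\|w\|_s\le\big(R+c\,\cN_J(\omega')\big)\|w\|_s .
\]
If instead $\cE_\eps(z'(t)+w)\le R$, then \eqref{Eformula} gives
\[
|w|^2\le R+\vartheta_\eps(t)+\cN_J(\omega')\big(1+c\|w\|_s\big).
\]
In either case $w$ satisfies \eqref{constraint}, with a constant $K$ depending only on $R$, on $\min J$ and on a bound for $\cN_J(\omega')$.

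Take $\omega'=\omega$. If $\tau_\infty<\infty$ and $\sigma_R=\infty$, then $v$ satisfies \eqref{constraint} just before $\tau_\infty$. By Proposition \ref{down} it can be continued, which is impossible. Hence $\sigma_R>t$ implies $\tau_\infty>t$.

From now on, let $K\ge1$ be a constant which works for $J=[1,2]$ and $\cN_J(\omega')\le1$. It does not depend on $\eps$ or on $u_0$.

\emph{Step 2: choice of a control.} Choose $\phi$ with $\bar G(\phi)>0$ and $U(\phi)<a$. Apply Lemma \ref{obs} with $\cK=\{\phi\}$ and $\eta=\bar G(\phi)/3$. There is a control of action less than $a$ which leads from $0$ to $\phi$. For large $T\ge3$, we translate it so that it ends at time $T$, extend it by zero, and call it $f$. We may assume that $f=0$ on $[0,2]$. By dominated convergence, $Q_\eps f\to f$ in $L^2(H)$. Thus, by \eqref{forget}, we can fix $T$ so that for small $\eps$ the following holds: every skeleton with control $Q_\eps f$, whose norm at time $2$ is at most $R_K$, is within $\eta'/2$ of $\phi$ at time $T$. We choose $M$ and $\varrho\le1$ accordingly.

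\emph{Step 3: independent trials.} For $n\ge0$ put
\[
\omega_n=\omega(nT+\cdot)-\omega(nT)-\hat f,\qquad E_n=\{\omega_n\in\cS_\eps([0,T])\}.
\]
Translation by $\hat f$ preserves null sets. So, up to null sets, the events $E_n$ depend on the increments of $\omega$ over disjoint intervals, and they are independent. By Lemma \ref{gauss}(2), $\PP(E_n)\ge e^{-a/\eps}$ for small $\eps$.

Suppose that $\omega\in\Omega_\eps\cap E_n$ and $\sigma_R>(n+1)T$. By Step 1, the solution exists up to time $(n+1)T$. By Lemma \ref{shift}, with $t_*=nT$ and $\omega'=\omega_n$, we have $u(nT+\cdot)=z'+w$ on $[1,T]$. Here $w$ solves \eqref{pert} with control $Q_\eps f$ and a perturbation of size at most $\varrho$. On $[1,2]$ the control vanishes and $w$ satisfies \eqref{constraint}. Proposition \ref{down} gives $|w(2)|\le R_K$. By Step 2,
\[
|w(T)-\phi|\le\eta',\qquad\|w(T)\|_\kappa\le M .
\]
It follows from \eqref{obsineq} and \eqref{gconv} that $G_\eps(u((n+1)T))>0$, for small $\eps$.

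We have shown that $\tau\wedge\sigma_R\le(n+1)T$ almost surely on $E_n$, and the lemma follows from the independence of these events.
\end{proof}

\begin{proof}[Proof of Lemma \ref{instant}]
Apply Lemma \ref{obs} with $\cK=\{u_0\}$ and $\eta=\bar G(u_0)/3$. By \eqref{forget}, every skeleton $y$ starting from $u_0$ with action at most $a$ satisfies
\[
|y(t)-y^0(t)|\le e^{c|u_0|^2}\sqrt{2at}.
\]
So, if $t_0\le1$ is small enough, $|y(t_0)-u_0|\le\eta'/2$ for all these skeletons. Choose $M$ and $\varrho$ for the interval $[0,1]$.

By Lemma \ref{gauss}(1), outside an event of probability at most $e^{-a/\eps}$ we have $\omega=\omega'+\hat f$, with $\omega'\in\cS_\eps([0,1])$ and $\frac12\|f\|^2\le a$. By Lemma \ref{shift}, $u=z'+w$ on $[0,1]$, where
\[
|w(t_0)-u_0|\le\eta',\qquad\|w(t_0)\|_\kappa\le Mt_0^{-\kappa/2}.
\]
By \eqref{obsineq} and \eqref{gconv}, $G_\eps(u(t_0))>0$ for small $\eps$, so that $\tau\le t_0$.
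\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BFZ} R. Bai, C. Feng and H. Zhao, \emph{Variational exponential estimates and stationary large deviations for SPDEs}, arXiv:2611.05830.

\bibitem{BDW} N. Berglund, G. Di Ges\`u and H. Weber, \emph{An Eyring--Kramers law for the stochastic Allen--Cahn equation in dimension two}, Electron. J. Probab. 22 (2017).

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{BC} Z. Brze\'zniak and S. Cerrai, \emph{Large deviations principle for the invariant measures of the 2D stochastic Navier--Stokes equations on a torus}, J. Funct. Anal. 273 (2017), 1891--1930.

\bibitem{BCF} Z. Brze\'zniak, S. Cerrai and M. Freidlin, \emph{Quasipotential and exit time for 2D stochastic Navier--Stokes equations driven by space time white noise}, Probab. Theory Related Fields 162 (2015), 739--793. Statements are numbered as in arXiv:1401.6299.

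\bibitem{CD} S. Cerrai and A. Debussche, \emph{Large deviations for the two-dimensional stochastic Navier--Stokes equation with vanishing noise correlation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019), 211--236.

\bibitem{CP} S. Cerrai and N. Paskal, \emph{Large deviations principle for the invariant measures of the 2D stochastic Navier--Stokes equations with vanishing noise correlation}, Stoch. Partial Differ. Equ. Anal. Comput. 10 (2022); arXiv:2012.14953.

\bibitem{DD} G. Da Prato and A. Debussche, \emph{Two-dimensional Navier--Stokes equations driven by a space-time white noise}, J. Funct. Anal. 196 (2002), 180--210.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, third edition, Springer, 2012.

\bibitem{FO} P. Friz and H. Oberhauser, \emph{Isoperimetry and rough path regularity}, arXiv:0711.0163.

\bibitem{HR} M. Hairer and T. Rosati, \emph{Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise}, Ann. PDE 10 (2024); arXiv:2301.11059.

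\bibitem{HW} M. Hairer and H. Weber, \emph{Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions}, Ann. Fac. Sci. Toulouse Math. 24 (2015), 55--92.

\bibitem{Kel} J. P. Kelliher, \emph{On the vanishing viscosity limit in a disk}, Math. Ann. 343 (2009), 701--726.

\bibitem{Led} M. Ledoux, \emph{Isoperimetry and Gaussian analysis}, in Lecture Notes in Math. 1648, Springer, 1996, 165--294.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Met} G. M\'etivier, \emph{Valeurs propres d'op\'erateurs d\'efinis par la restriction de syst\`emes variationnels \`a des sous-espaces}, J. Math. Pures Appl. 57 (1978), 133--156.

\bibitem{Sal} M. Salins, \emph{On a general approach to Freidlin--Wentzell exit problems for stochastic equations in Banach spaces}, arXiv:1410.0225.

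\bibitem{SS} M. Salins and K. Spiliopoulos, \emph{Metastability and exit problems for systems of stochastic reaction-diffusion equations}, Ann. Probab. 49 (2021); arXiv:1903.06038.

\bibitem{Tem} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

\end{thebibliography}

\end{document}
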